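\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\textup{\textsf{C}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\AGL}{\mathrm{AGL}}
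\newcommand{\series}{\R\langle\!\langle a,b\rangle\!\rangle}

\begin{document}

\title[Compatibility of local actions is undecidable]{Compatibility of local actions in\\ arc-transitive digraphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two permutation groups are \emph{compatible} if they are the groups induced by a vertex-stabiliser on the in-neighbours and on the out-neighbours of a vertex, for some vertex-transitive group of automorphisms of a finite digraph. Giudici, Glasby, Li and Verret posed the problem of determining the compatible pairs. We prove that no algorithm does this, even when the two groups are faithful transitive actions of a single soluble group of derived length at most $4$. In the positive direction, we prove that two regular groups are compatible whenever they have normal series with the same factors in the same order. With a theorem of Ding and Verret, this settles the problem for regular groups without abelian composition factors.
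\end{abstract}

\maketitle

\section{Introduction}

All groups and digraphs in this paper are finite. A \emph{digraph} $\Gamma$ consists of a set of \emph{vertices} and a set of ordered pairs of vertices, called \emph{arcs}. For a vertex $v$, write $\Gamma^-(v)$ for the set of vertices $u$ such that $(u,v)$ is an arc, and $\Gamma^+(v)$ for the set of those such that $(v,u)$ is an arc.

Suppose that $G$ is a group of automorphisms of $\Gamma$ that is transitive on vertices. The stabiliser $G_v$ induces permutation groups on $\Gamma^-(v)$ and on $\Gamma^+(v)$, known as the \emph{in-local} and \emph{out-local actions} of $(\Gamma,G)$. Two permutation groups $L_-$ and $L_+$ are \emph{compatible} if they arise in this way from some pair $(\Gamma,G)$. This term is due to Giudici, Glasby, Li and Verret, who posed the following problem~\cite[Problem~1.1]{GGLV}.

\begin{problem}\label{prob}
Which pairs of permutation groups are compatible?
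\end{problem}

The transitive case, which corresponds to arc-transitive digraphs, is much older. It asks which pairs of groups can be paired subconstituents of a transitive permutation group. Sims observed that two such groups, if nontrivial, share a nontrivial quotient. Cameron~\cite{Cameron} and Knapp~\cite{Knapp} found properties, such as $2$-transitivity, that pass from one group to the other. (See~\cite[Section~1]{GGLV} for an account of this work.) In~\cite{GGLV} it is shown that compatible groups have the same simple sections, and the possible types of two non-isomorphic compatible quasiprimitive groups are determined. More recently, Ding and Verret have given necessary conditions~\cite{DV1} and sufficient conditions~\cite{DV2} for regular groups to be compatible.

If two groups are compatible, then a search through all digraphs will eventually confirm this. What is missing is a list of checkable necessary conditions that detects every incompatible pair. Our main result shows that there is no such list.

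\begin{theorem}\label{theo:main}
There is an algorithm which, given a polynomial $\Phi$ in several variables with integer coefficients, constructs a soluble group $L$ and two core-free subgroups $A_-$ and $A_+$ of $L$ for which the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item The polynomial $\Phi$ has a zero in nonnegative integers.
\item There is an epimorphism from a finite group onto $L$ under which $A_-$ and $A_+$ have isomorphic preimages.
\item The permutation groups induced by $L$ on the cosets of $A_-$ and on the cosets of $A_+$ are compatible.
\end{enumerate}
Moreover, $L$ has derived length at most $4$, and no prime greater than $19$ divides $|L|$.
\end{theorem}

The Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Davis} states that no algorithm decides condition~(a). Problem~\ref{prob} is therefore algorithmically unsolvable.

\begin{corollary}\label{cor:undec}
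No algorithm decides whether two given transitive permutation groups are compatible. This remains true if the groups are required to be abstractly isomorphic, and soluble of derived length at most $4$.
\end{corollary}

\begin{corollary}\label{cor:bound}
For every computable function $f\colon\mathbb{N}\to\mathbb{N}$, there are compatible transitive groups, of some degree $n$, such that whenever $(\Gamma,G)$ has these groups as its local actions, both $|G_v|$ and the number of vertices of $\Gamma$ exceed $f(n)$.
\end{corollary}

Condition~(b) is also undecidable. This contrasts with a theorem of Karshon, Lubotzky, McReynolds, Reid and Shusterman~\cite{KLMRS}: two subgroups have isomorphic preimages under \emph{every} epimorphism from a finite group if and only if they are conjugate. An earlier undecidability result about finite permutation groups is that of Bridson and Wilton~\cite{BW}, on completing systems of partial permutations. There the input prescribes relations that the unknown group must satisfy, whereas here it prescribes only quotients of the unknown vertex-stabiliser. Our method is different from theirs.

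Our second result concerns regular groups. By a \emph{normal series} we mean a series all of whose terms are normal in the whole group. Two groups \emph{have compatible normal series} if they have normal series of the same length whose $i$th factors are isomorphic for each~$i$.

\begin{theorem}\label{theo:regular}
Two groups that have compatible normal series are compatible as regular permutation groups.
\end{theorem}

Ding and Verret~\cite{DV2} proved this under an extra hypothesis on the factors other than the first and last, and deduced that nilpotent groups of the same order are compatible. They also proved that compatible regular groups with no abelian composition factors have compatible normal series~\cite[Theorem~5.6]{DV1}. We thus obtain a complete answer for that class.

\begin{corollary}\label{cor:regular}
Two regular groups with no abelian composition factors are compatible if and only if they have compatible normal series.
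\end{corollary}

The proof of Theorem~\ref{theo:main} has three steps. In Section~\ref{sec:char}, we translate the compatibility of certain soluble groups into an equation between class functions. In Section~\ref{sec:mat}, we translate Diophantine equations into symmetry conditions on a pair of matrices of unknown size. Section~\ref{sec:groups} connects the two translations. The proof of Theorem~\ref{theo:regular}, in Section~\ref{sec:regular}, does not depend on these steps.

\section{Preliminaries to the proofs of the main results}

Throughout, $\eps$ ranges over $\{-,+\}$.

\subsection{Witnesses}
A \emph{witness} for two transitive groups $L_-$ and $L_+$ is a group $G$ with epimorphisms $\rho_\eps\colon G\to L_\eps$ such that $G_-\cong G_+$, where $G_\eps$ is the preimage under $\rho_\eps$ of a point-stabiliser. The following is~\cite[Theorem~3.1]{GGLV}, its second sentence being the first half of the proof given there.

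\begin{theorem}\label{theo:witness}
Two transitive groups are compatible if and only if they have a witness. If they are the local actions of a vertex-transitive group on a digraph, then a vertex-stabiliser is a witness.
\end{theorem}

\begin{lemma}\label{lem:soluble}
Compatible soluble transitive groups have a soluble witness.
\end{lemma}
\begin{proof}
Let $G$ be a witness and let $N$ be the last term of its derived series. Then $N\le\ker\rho_\eps\le G_\eps$, so $N$ is also the last term of the derived series of $G_\eps$. Hence $G_-/N\cong G_+/N$, and $G/N$ is a witness.
\end{proof}

\subsection{Characters}
For a group $H$, let $\reg_H$ be its regular character and let $\cR(H)$ be the ring of integer combinations of its permutation characters. These rings are preserved by induction and by pulling back along homomorphisms.

Let $q$ be a prime not dividing $|H|$. By Maschke's theorem, every finite $\F_qH$-module is a direct summand of a free module, and is determined up to isomorphism by its Brauer character. In particular, if $\eta\in\cR(H)$, then $\eta+k\,\reg_H$ is the Brauer character of an $\F_qH$-module for all large integers $k$.

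\subsection{Power series}
Let $\series$ be the ring of formal power series in two noncommuting letters. For a nonzero series $F$, let $\ord F$ be the least degree of a term of $F$. We need an easy case of Cohn's description of centralisers in this ring~\cite[Section~6.7]{Cohn}.

\begin{lemma}\label{lem:cohn}
Let $C\in\series$ have zero constant term and nonzero linear part. If $Z\in\series$ commutes with $C$, then $Z=F(C)$ for some real power series $F$ in one variable.
\end{lemma}
\begin{proof}
After a linear change of letters, the linear part of $C$ is $a$. Suppose that $Z\ne0$, and let $Z_k$ be its homogeneous part of least degree, $k$. Then $aZ_k=Z_ka$. If $Z_k$ involves a word containing $b$, choose such a word $w$ with as few initial letters $a$ as possible. Then $wa$ occurs in $Z_ka$ but not in $aZ_k$, a contradiction. Thus $Z_k=\lambda a^k$ for some $\lambda\in\R$. Now $Z-\lambda C^k$ commutes with $C$ and has no terms of degree at most $k$. Repeating this step produces~$F$.
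\end{proof}

\subsection{Diophantine equations}
An \emph{arithmetic system} is a finite set of equations in unknowns $n_1,\dots,n_h$, each of the form $n_i+n_j=n_k$ or $n_in_j=n_k$ with $i,j,k$ distinct. A \emph{solution} of such a system always means a solution in integers that are at least $2$.

\begin{lemma}\label{lem:arith}
Given a polynomial $\Phi$ with integer coefficients, one can construct an arithmetic system that has a solution if and only if $\Phi$ has a zero in nonnegative integers.
\end{lemma}
\begin{proof}
After shifting the variables, we seek a zero in integers that are at least $2$. Write $\Phi=\Phi_1-\Phi_2$, where $\Phi_1$ and $\Phi_2$ have nonnegative coefficients. Both sides of the equation $2\Phi_1+2=2\Phi_2+2$ are built from the variables and the constant $2$ by addition and multiplication. Introduce an unknown for each intermediate value. With new unknowns $v$ and $w$, the equations $u+v=w$ and $uv=w$ express that $u=2$, while $u+v=w$ and $u'+v=w$ express that $u=u'$. The second device also lets us make the three unknowns in each equation distinct.
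\end{proof}

\section{Compatibility and class functions}\label{sec:char}

In this section we are given a soluble group $P$, a proper subgroup $S$ of $P$, a prime $q$ not dividing $|P|$, and two functions $\xi_-,\xi_+\in\cR(S)$.

Choose $k\ge1$ such that, for both signs, $\xi_\eps+k\,\reg_P|_S$ is the Brauer character of an $\F_qS$-module $U_\eps$. Choose $N\ge k$ and embeddings of both modules $U_\eps$ in $(\F_qS)^N$. All of these can be found by exhaustive search. Put
\[
n=N-k,\qquad W=(\F_qP)^N,\qquad L=W\rtimes P,\qquad A_\eps=U_\eps\rtimes S\le L.
\]
If $g\in P\setminus S$, then the subspace $(\F_qS)^N$ of $W$ meets its image under $g$ trivially. The core of $A_\eps$ in $L$ therefore meets $W$ trivially, and so centralises $W$. As $W$ is self-centralising in $L$, it follows that $A_\eps$ is core-free. Let $L_\eps$ be the group $L$ in its action on the cosets of $A_\eps$.

\begin{definition}\label{def:link}
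A \emph{link} consists of a group $H$, epimorphisms $\pi_\eps\colon H\to P$, a real-valued class function $\theta$ on $H$, and an isomorphism $\varphi\colon H_-\to H_+$, where $H_\eps=\pi_\eps^{-1}(S)$, such that the class functions
\[
\eta_\eps=\theta+(\xi_\eps-n\,\reg_P)\circ\pi_\eps\qquad\text{on $H_\eps$}
\]
satisfy $\eta_-=\eta_+\circ\varphi$.
\end{definition}

\begin{proposition}\label{prop:link}\leavevmode
\begin{enumerate}[{\rm (a)}]
\item If $L_-$ and $L_+$ are compatible, then there is a link.
\item Suppose that there is a link in which $q$ does not divide $|H|$, $\pi_-=\pi_+$ and $\theta\in\cR(H)$. Then $A_-$ and $A_+$ have isomorphic preimages under some epimorphism from a finite group onto~$L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $G$ be a soluble witness, with epimorphisms $\rho_\eps\colon G\to L$ and an isomorphism $\psi\colon G_-\to G_+$, where $G_\eps=\rho_\eps^{-1}(A_\eps)$. Let $H$ be a Hall $q'$-subgroup of $G$. Composing $\rho_\eps$ with an inner automorphism only replaces $G_\eps$ by a conjugate, so by Hall's theorem we may assume that $\rho_\eps(H)=P$. Let $\pi_\eps$ be the restriction of $\rho_\eps$ to $H$. Then $H_\eps=H\cap G_\eps$. Since $|H:H_\eps|=|P:S|$ is the $q'$-part of $|G:G_\eps|$, the group $H_\eps$ is a Hall $q'$-subgroup of $G_\eps$. After composing $\psi$ with an inner automorphism of $G_+$, we may assume that it restricts to an isomorphism $\varphi\colon H_-\to H_+$.

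For a $q'$-group $D$ acting on a soluble group $X$, let $\beta_D(X)$ be the sum of the Brauer characters of $D$ on the factors of $q$-power order in a $D$-composition series of $X$. By the Jordan--H\"older theorem, $\beta_D(X)$ is well defined, is additive over $D$-invariant normal subgroups and their quotients, and commutes with restriction to subgroups of $D$. Let $K_\eps=\ker\rho_\eps$. For the actions by conjugation, we obtain
\begin{align*}
\beta_H(G)&=\beta_H(K_\eps)+N\,\reg_P\circ\pi_\eps,\\
\beta_{H_\eps}(G_\eps)&=\beta_H(K_\eps)|_{H_\eps}+(\xi_\eps+k\,\reg_P)\circ\pi_\eps.
\end{align*}
Let $\theta$ be the real part of $\beta_H(G)$. Then $\eta_\eps$ is the real part of $\beta_{H_\eps}(G_\eps)$. Since $\varphi$ extends to the isomorphism $\psi$, we have $\eta_-=\eta_+\circ\varphi$.

(b) Write $\pi=\pi_\eps$. For large $l$, the function $\theta-N\,\reg_P\circ\pi+l\,\reg_H$ is the Brauer character of an $\F_qH$-module $M$. Let $H$ act on $W$ through $\pi$, and consider the natural epimorphism $(W\oplus M)\rtimes H\to L$. The preimage of $A_\eps$ is $(U_\eps\oplus M)\rtimes H_\eps$, and the Brauer character of $H_\eps$ on $U_\eps\oplus M$ is $\eta_\eps+l\,\reg_H$. These two characters correspond under $\varphi$. Hence so do the two modules, and $\varphi$ extends to an isomorphism between the preimages.
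\end{proof}

\section{From equations to matrices}\label{sec:mat}

We write $m(s,t)$ for the $(s,t)$-entry of a matrix $m$, and put $\langle m,w\rangle=\sum_{s,t}m(s,t)w(s,t)$. The matrix units are denoted $E(s,t)$, and the standard row vectors $e_s$. If $\Sigma\subseteq\Omega$, then we view a $\Sigma\times\Sigma$ matrix as an $\Omega\times\Omega$ matrix by filling in zeros.

\begin{definition}
A \emph{matrix system} consists of a finite set $\Sigma$ and a finite list of \emph{constraints}. A constraint is a tuple $(I,c_a,c_b,m_-,m_+)$, where $I\subseteq\{a,b\}$ and the other four entries are $\Sigma\times\Sigma$ integer matrices.

Let $\Omega\supseteq\Sigma$ be a finite set, and let $f_a$ and $f_b$ be real $\Omega\times\Omega$ matrices. We call $(f_a,f_b)$
\begin{enumerate}[{\rm (i)}]
\item a \emph{strong solution} if $f_a$ and $f_b$ have integer entries and, for each constraint, there is a permutation matrix $g$ that commutes with $f_x+c_x$ for all $x\in I$ and satisfies $g^{-1}m_-g=m_+$;
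\item a \emph{signed solution} if the same holds with $g$ allowed to be a signed permutation matrix;
\item a \emph{weak solution} if, for each constraint, $\langle m_-,w\rangle=\langle m_+,w\rangle$ whenever $w$ is a (possibly empty) product of matrices $f_x+c_x$ with $x\in I$ and their transposes.
\end{enumerate}
\end{definition}

Strong solutions will be used to build digraphs, whereas an arbitrary digraph will only yield a weak solution. The purpose of this section is to prove the following.

\begin{proposition}\label{prop:matrix}
Given an arithmetic system $\cE$, one can construct a matrix system that has a strong solution if $\cE$ has a solution, and has no weak solution otherwise.
\end{proposition}

\subsection{The construction}
We first build a system $\cS$ for which we use signed solutions. The idea of obtaining multiplication from the fact that the words commuting with $a^ub$ are its powers comes from the theory of word equations; see B\"uchi and Senger~\cite{BS}.

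Let $n_1,\dots,n_h$ be the unknowns of $\cE$. We introduce the following symbols, called \emph{blocks}: a block $X_0$; blocks $X_i$ and $Y_i$ for $1\le i\le h$; and blocks $C_\mu$, $Z_\mu$ and $Z'_\mu$ for each multiplicative equation $\mu$ of $\cE$. Each block $X$ has \emph{terminals} $s_X$, $t^a_X$ and $t^b_X$. All terminals are distinct, except that
\begin{itemize}
\item $s_X=t^a_X=t^b_X$ if $X=X_0$;
\item $t^a_X=t^b_X$ if $X=X_i$ or $X=Y_i$, with $i\ge1$;
\item $s_X=t^b_X$ if $X=C_\mu$.
\end{itemize}
Let $\Sigma$ be the set of terminals. We list some formal \emph{relations} between blocks:
\begin{itemize}
\item $X_0X_i=Y_i$ and $X_iX_0=Y_i$, for $1\le i\le h$;
\item $X_iX_j=X_k$, for each equation $n_i+n_j=n_k$;
\item for each equation $\mu\colon n_in_j=n_k$, the five relations
\[
C_\mu Z_\mu=Z'_\mu,\quad Z_\mu C_\mu=Z'_\mu,\quad C_\mu\sim_aX_i,\quad Z_\mu\sim_bX_j,\quad Z_\mu\sim_aX_k.
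\]
\end{itemize}
The blocks in any one relation are distinct. The constraints of $\cS$ are as follows.
\begin{enumerate}
\item[(C1)] For terminals $s$ and $t$ of distinct blocks, take $I=\{a,b\}$, $c_a=c_b=0$, $m_-=E(s,t)$ and $m_+=-E(s,t)$.
\item[(C2)] For each relation $XY=Z$, take three constraints. In each of them, $I=\{a,b\}$ and $c_x=E(t^x_X,s_Y)$. The three pairs $(m_-,m_+)$ are
\[
\bigl(E(s_X,t^y_Y),E(s_Z,t^y_Z)\bigr)\ \text{ for $y\in\{a,b\}$},\quad\text{and}\quad\bigl(E(s_X,s_X),E(s_Z,s_Z)\bigr).
\]
\item[(C3)] For each relation $X\sim_xY$, take $I=\{x\}$, $c_a=c_b=0$, $m_-=E(s_X,t^x_X)$ and $m_+=E(s_Y,t^x_Y)$.
\end{enumerate}

\begin{lemma}\label{lem:signed}
If $\cE$ has a solution, then $\cS$ has a signed solution.
\end{lemma}
\begin{proof}
For positive integers $u$ and $v$, let $\Delta(u,v)$ have vertices $0,\dots,uv-1$, arcs of colour $a$ forming the directed path $0,1,2,\dots,uv-1$, and arcs of colour $b$ forming the directed path $0,u,2u,\dots,u(v-1)$. Its terminals are $s=0$, $t^a=uv-1$ and $t^b=u(v-1)$. If, for each colour $x$, we add an arc of colour $x$ from the terminal $t^x$ of $\Delta(u,v)$ to the terminal $s$ of a disjoint copy of $\Delta(u,v')$, then we obtain a copy of $\Delta(u,v+v')$.

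Given a solution of $\cE$, assign disjoint digraphs to the blocks as follows, where $\mu$ is the equation $n_in_j=n_k$:
\begin{align*}
X_0&\mapsto\Delta(1,1),&X_i&\mapsto\Delta(1,n_i),&Y_i&\mapsto\Delta(1,n_i+1),\\
C_\mu&\mapsto\Delta(n_i,1),&Z_\mu&\mapsto\Delta(n_i,n_j),&Z'_\mu&\mapsto\Delta(n_i,n_j+1).
\end{align*}
As every $n_i$ is at least $2$, the coincidences between terminals are exactly the prescribed ones. Thus $\Sigma$ is a subset of the set $\Omega$ of all vertices. Let $f_x$ be the adjacency matrix of the arcs of colour $x$.

For (C1), let $g$ be the diagonal matrix that is $-1$ on the block containing $s$ and $1$ elsewhere. For (C2), adding $c_a$ and $c_b$ joins $X$ and $Y$ into a copy of $Z$, and we let $g$ interchange this copy with $Z$. For (C3), the paths of colour $x$ in $X$ and in $Y$ have the same length, and we let $g$ interchange these paths and fix all other vertices.
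\end{proof}

\subsection{Weak solutions}

\begin{lemma}\label{lem:weak}
If $\cS$ has a weak solution, then $\cE$ has a solution.
\end{lemma}
\begin{proof}
Let $f=(f_a,f_b)$ be a weak solution. For a block $X$, let $V_X$ be the smallest space of row vectors that contains $e_s$ for each terminal $s$ of $X$ and is invariant under $f_a$, $f_b$ and their transposes. By (C1), these spaces are mutually orthogonal. In particular, vectors in $V_X$ vanish at the terminals of all other blocks.

For a word $w$ in $a$ and $b$, let $w(f)$ be the corresponding product of $f_a$ and $f_b$. Define
\[
[X]=\sum_{x\in\{a,b\}}\ \sum_{w}\ w(f)(s_X,t^x_X)\,wx\ \in\series.
\]
This series has zero constant term, and the coefficient of the letter $x$ is $1$ if $s_X=t^x_X$ and $0$ otherwise. Let $[X]_x$ be the series obtained from $[X]$ by setting the letter other than $x$ equal to zero. By (C3),
\begin{equation}\label{eq:sim}
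[X]_x=[Y]_x\quad\text{for each relation $X\sim_xY$}.
\end{equation}

Consider a relation $XY=Z$, and let $c=(c_a,c_b)$ be as in (C2). The matrix $c_x$ sends a row vector $v$ to $v(t^x_X)e_{s_Y}$, so it annihilates $V_Y$ and $V_Z$. Hence $e_{s_Z}w(f+c)=e_{s_Z}w(f)$ and
\begin{equation}\label{eq:expand}
e_{s_X}w(f+c)=e_{s_X}w(f)+\sum_{w=w_1xw_2}w_1(f)(s_X,t^x_X)\;e_{s_Y}w_2(f),
\end{equation}
where the sum is over all factorisations of $w$ with $x$ a letter. On the right, the first term lies in $V_X$ and the sum lies in $V_Y$. Taking the entry at $t^y_Y$ and using the first two constraints in (C2), we see that $wy$ has the same coefficient in $[X][Y]$ as in $[Z]$. Thus
\begin{equation}\label{eq:prod}
[X][Y]=[Z]\quad\text{for each relation $XY=Z$}.
\end{equation}
If $p$ is a real polynomial, then the third constraint in (C2), applied to the product of $p(f_a+c_a)$ with its transpose, gives
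\begin{equation}\label{eq:norm}
\|e_{s_X}p(f_a+c_a)\|=\|e_{s_Z}p(f_a)\|.
\end{equation}

We claim that $[X_i]\ne0$ for $1\le i\le h$. This is where the finiteness of $\Omega$ is needed. Suppose that $[X_i]=0$, let $e=e_{s_{X_i}}$, and let $p$ be the monic polynomial of least degree with $e\,p(f_a)=0$. Then $\deg p\ge1$. For the relation $X_iX_0=Y_i$, the sum in~\eqref{eq:expand} vanishes, so~\eqref{eq:norm} gives $e_{s_{Y_i}}p(f_a)=0$. Now~\eqref{eq:norm} for the relation $X_0X_i=Y_i$ gives $e_{s_{X_0}}p(f_a+c_a)=0$, with $c_a$ belonging to this second relation. By~\eqref{eq:expand}, and because $s_{X_0}=t^a_{X_0}$, the component of this vector in $V_{X_i}$ is $e\,p_1(f_a)$ for a monic polynomial $p_1$ of degree $\deg p-1$. This contradicts the choice of $p$ and proves the claim.

The linear part of $[X_0]$ is $a+b$, and $[X_i]$ commutes with $[X_0]$ by~\eqref{eq:prod}. By Lemma~\ref{lem:cohn} and the claim, $[X_i]=F_i([X_0])$ for a nonzero series $F_i$. Put $n_i=\ord F_i$. Since $[X_i]$ has no constant or linear term, $n_i\ge2$. Moreover,
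\[
\ord[X_i]_a=\ord[X_i]_b=n_i.
\]
A relation $X_iX_j=X_k$ now gives $n_i+n_j=n_k$, by~\eqref{eq:prod}.

Finally, let $\mu$ be a multiplicative equation, with indices $i,j,k$. The linear part of $[C_\mu]$ is $b$, and $[Z_\mu]$ commutes with $[C_\mu]$, so $[Z_\mu]=F([C_\mu])$ for some series $F$. By~\eqref{eq:sim},
\[
[X_j]_b=F([C_\mu]_b)\qquad\text{and}\qquad[X_k]_a=F([X_i]_a).
\]
As $\ord[C_\mu]_b=1$, the first equation shows that $F\ne0$ and $\ord F=n_j$. The second then gives $n_k=n_in_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
It remains to remove the signs. For an $\Omega\times\Omega$ matrix $m$, let $\widetilde m$ be the matrix indexed by $\Omega\times\{1,-1\}$ whose entry at $((\gamma,i),(\delta,j))$ is $ij\,m(\gamma,\delta)$. Let $\widetilde\cS$ be the system on $\Sigma\times\{1,-1\}$ obtained by applying this operation to every matrix in~$\cS$.

A signed permutation $e_\gamma\mapsto\lambda_\gamma e_{\gamma'}$ gives a permutation $(\gamma,i)\mapsto(\gamma',\lambda_\gamma i)$. If the former conjugates $m$ to $m'$, then the latter conjugates $\widetilde m$ to $\widetilde{m'}$. So a signed solution $(f_a,f_b)$ of $\cS$ gives a strong solution $(\widetilde f_a,\widetilde f_b)$ of $\widetilde\cS$.

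Conversely, suppose that $\widetilde\cS$ has a weak solution. Extend the vectors $(e_{(s,1)}-e_{(s,-1)})/\sqrt2$, indexed by $s\in\Sigma$, to an orthonormal basis. Changing to this basis respects transposes and $\langle\ ,\ \rangle$, and it turns $\widetilde m$ into $2m$ for every $\Sigma\times\Sigma$ matrix $m$. Halving the two matrices of the solution therefore gives a weak solution of $\cS$. By Lemmas~\ref{lem:signed} and~\ref{lem:weak}, the system $\widetilde\cS$ has the required properties.
\end{proof}

\section{From matrices to groups}\label{sec:groups}

Fix a matrix system on a set $\Sigma$. We will define $P$, $S$, $q$ and $\xi_\eps$ so that a strong solution gives a link, and a link gives a weak solution.

\subsection{The construction}\label{sec:construction}
The \emph{companion} of a constraint $(I,c_a,c_b,m_-,m_+)$ is the constraint $(I,c_a,c_b,m_+,m_+)$. Adding companions and repeating constraints changes neither the strong nor the weak solutions. We may thus assume that the list contains the companion of each of its members, and that its length $r$ is a power of $17$ with $r>1$. Denote the $j$th constraint by $(I_j,c_{j,a},c_{j,b},m_{j,-},m_{j,+})$. We introduce a third colour $*$, and put
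\[
J_j=I_j\cup\{*\},\qquad c^\eps_{j,x}=c_{j,x}\ \text{ for $x\in I_j$},\qquad c^\eps_{j,*}=m_{j,\eps}.
\]
To the three colours we attach the primes $p_a=7$, $p_b=11$ and $p_*=13$.

Let $T$ and $Q$ be the dihedral groups of orders $2\cdot3\cdot5$ and $2\cdot7\cdot11\cdot13$, and fix an involution in each. Let $Q_j$ be the subgroup of $Q$ generated by the fixed involution and the elements of order $p_x$ for $x\in J_j$. Put
\[
P=(T^\Sigma\times Q)\wr\C_r,\qquad S=\prod_{j=1}^r(T^\Sigma\times Q_j),\qquad q=19,
\]
where $S$ is viewed as a subgroup of the base group of $P$.

For a prime $p$ and a group element $y$, let $u_p(y)$ be $1$ if $p$ divides the order of $y$, and $0$ otherwise. If $F$ is $T$ or $Q$, and $p$ is an odd prime dividing $|F|$, then $2p\,u_p\in\cR(F)$. Indeed, this function is pulled back from the dihedral quotient of order $2p$, where it is $p$ times the character of the transitive action of degree $2$, minus the regular character.

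For an $\Omega\times\Omega$ integer matrix $m$ and a colour $x$, define a class function on $T^\Omega\times Q$ by
\[
\Psi_x(m)(y,z)=u_{p_x}(z)\sum_{\gamma,\delta\in\Omega}m(\gamma,\delta)\,u_3(y_\gamma)\,u_5(y_\delta).
\]
Let $d=8\cdot3\cdot5\cdot7\cdot11\cdot13$, so that $d\,\Psi_x(m)\in\cR(T^\Omega\times Q)$. Writing an element of $S$ as $(y_j,z_j)_{j}$, with $y_j\in T^\Sigma$ and $z_j\in Q_j$, we define $\xi_\eps\in\cR(S)$ by
\begin{equation}\label{eq:xi}
\xi_\eps=d\sum_{j=1}^r\Bigl(j\,u_{13}(z_j)+\sum_{x\in J_j}\Psi_x(c^\eps_{j,x})(y_j,z_j)\Bigr).
\end{equation}
Informally, the $j$th coordinate imposes the $j$th constraint, and the group $\C_r$ forces all constraints to refer to the same unknown matrices. The terms $j\,u_{13}(z_j)$ let us tell the coordinates apart.

From now on, links are taken with respect to these $P$, $S$, $q$ and $\xi_\eps$.

\begin{proposition}\label{prop:complete}
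If the matrix system has a strong solution, then there is a link satisfying the hypotheses of Proposition~\ref{prop:link}(b).
\end{proposition}
\begin{proof}
Let $(f_a,f_b)$ be a strong solution on $\Omega$. Let $H=(T^\Omega\times Q)\wr\C_r$, a group of order prime to $19$, and let $\pi=\pi_-=\pi_+\colon H\to P$ forget the coordinates in $\Omega\setminus\Sigma$. Regard $d\,\Psi_a(f_a)+d\,\Psi_b(f_b)$ as a function of the first coordinate of the base group, and induce it to obtain $\theta_0\in\cR(H)$. On the base group, $\theta_0$ is the sum of the values of this function on the $r$ coordinates. Put $\theta=\theta_0+n\,\reg_P\circ\pi$.

We have $H_\eps=\prod_j(T^\Omega\times Q_j)$. Since $u_{p_x}$ vanishes on $Q_j$ when $x\notin J_j$,
\[
\eta_\eps=d\sum_{j=1}^r\Bigl(j\,u_{13}(z_j)+\Psi_*(m_{j,\eps})(y_j,z_j)+\sum_{x\in I_j}\Psi_x(f_x+c_{j,x})(y_j,z_j)\Bigr).
\]
For each $j$, some permutation of $\Omega$ preserves $f_x+c_{j,x}$ for all $x\in I_j$ and takes $m_{j,-}$ to $m_{j,+}$. Let $\varphi$ permute the coordinates of the $j$th copy of $T^\Omega$ accordingly, and act trivially on each $Q_j$. Then $\eta_-=\eta_+\circ\varphi$.
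\end{proof}

\subsection{The structure of an arbitrary link}
For the rest of this section, fix a link, with the notation of Definition~\ref{def:link}. We must recover an index set and matrices from the group $H$, in a way that is respected by $\varphi$.

The base group of $P$ is a direct product of dihedral groups, which we call \emph{factors}. In coordinate $j$, these are a copy $Q^{(j)}$ of $Q$ and copies $T^{(j)}_s$ of $T$, for $s\in\Sigma$. The fixed involutions of the factors generate a Sylow $2$-subgroup $\Lambda_0$ of $P$, and $\Lambda_0\le S$. For a factor $F$, let $\Lambda_F$ be the subgroup of index $2$ in $\Lambda_0$ generated by the fixed involutions of the other factors.

Let $\Lambda$ be a Sylow $2$-subgroup of $H$. Since $\theta$ is a class function, we may compose each $\pi_\eps$ with an inner automorphism of $H$, and adjust $\varphi$ accordingly, so that $\pi_\eps(\Lambda)=\Lambda_0$. Then $\Lambda\le H_-\cap H_+$. Composing $\varphi$ with an inner automorphism of $H_+$, we may also assume that $\varphi(\Lambda)=\Lambda$. If $\sigma$ is a subgroup of $\Lambda$ containing $\Lambda\cap\ker\pi_\eps$, then $\sigma$ is a Sylow $2$-subgroup of $\sigma\ker\pi_\eps$, and the Frattini argument gives
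\begin{equation}\label{eq:frattini}
\pi_\eps(N_H(\sigma))=N_P(\pi_\eps(\sigma)).
\end{equation}

Let $\Omega$ be the set of subgroups of index $2$ in $\Lambda$. For each factor $F$, put $\sigma_\eps(F)=\Lambda\cap\pi_\eps^{-1}(\Lambda_F)$. For fixed $\eps$, these are distinct elements of $\Omega$. We abbreviate $\sigma_\eps(Q^{(j)})$ to $\sigma_{\eps,j}$, and define injections
\[
\iota_{\eps,j}\colon\Sigma\to\Omega,\qquad s\mapsto\sigma_\eps(T^{(j)}_s).
\]
For a $\Sigma\times\Sigma$ matrix $c$, let $\iota_{\eps,j}(c)$ be the $\Omega\times\Omega$ matrix obtained from $c$ by means of this injection.

Let $\Lambda\le B\le H$, let $\sigma\in\Omega$ and let $p\in\{3,5,7,11,13\}$. Write $B(\sigma,p)$ for the subgroup generated by the $p$-elements of $N_B(\sigma)$, and define an element of the group algebra $\R B$ by
\[
\kappa_B(\sigma,p)=\frac{p}{p-1}\Biggl(-1+\frac1{|B(\sigma,p)|}\sum_{g\in B(\sigma,p)}g\Biggr).
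\]
Homomorphisms and class functions are extended linearly to group algebras.

\begin{lemma}\label{lem:kappa}
Let $\sigma\in\Omega$ and $p\in\{3,5,7,11,13\}$.
\begin{enumerate}[{\rm (a)}]
\item If $\sigma=\sigma_\eps(F)$ for a factor $F$ of order divisible by $p$, then $\pi_\eps(\kappa_H(\sigma,p))=\alpha-1$, where $\alpha$ is the average of the elements of order $p$ in $F$. Otherwise, $\pi_\eps(\kappa_H(\sigma,p))=0$.
\item We have $\kappa_{H_\eps}(\sigma,p)=\kappa_H(\sigma,p)$, unless $\sigma=\sigma_{\eps,j}$ and $p=p_x$ for some $j$ and some $x\notin J_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $p$-elements of $P$ form a normal subgroup $O$, the product of the subgroups of order $p$ in the factors. An element of $O$ that normalises the $2$-group $\pi_\eps(\sigma)$ must centralise it. Hence $\pi_\eps(H(\sigma,p))\le C_O(\pi_\eps(\sigma))$. This centraliser is the product of the groups $O\cap F$ over the factors $F$ with $\pi_\eps(\sigma)\le\Lambda_F$, that is, with $\sigma=\sigma_\eps(F)$. There is at most one such factor. If there is none, then $\pi_\eps(H(\sigma,p))=1$.

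If $\sigma=\sigma_\eps(F)$, then $F\le\pi_\eps(N_H(\sigma))$ by~\eqref{eq:frattini}. Each $p$-element of $F$ thus lifts to a $p$-element of $N_H(\sigma)$, and so $\pi_\eps(H(\sigma,p))=O\cap F$. This proves~(a). Outside the exceptional case in~(b), we have shown that $\pi_\eps(H(\sigma,p))\le S$. All $p$-elements of $N_H(\sigma)$ then lie in $H_\eps$, which proves~(b).
\end{proof}

Let $\eta$ be a real class function on a group $B$ with $\Lambda\le B\le H$, and let $\sigma\in\Omega$. Define a number, called the \emph{label}, and three $\Omega\times\Omega$ matrices by
\begin{align*}
\ell(\eta,\sigma)&=\eta\bigl(\kappa_B(\sigma,13)\bigr),\\
M_x(\eta,\sigma)(\gamma,\delta)&=\eta\bigl(\kappa_B(\sigma,p_x)\,\kappa_B(\gamma,3)\,\kappa_B(\delta,5)\bigr)\qquad(x\in\{a,b,*\}).
\end{align*}
We apply these definitions to $\eta_\eps$, with $B=H_\eps$. We also apply them, with $B=H$, to $\theta$ and to
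\[
\theta_\eps=\theta-n\,\reg_P\circ\pi_\eps.
\]

\begin{lemma}\label{lem:compute}\leavevmode
\begin{enumerate}[{\rm (a)}]
\item If $\sigma\in\Omega\setminus\{\sigma_{\eps,1},\dots,\sigma_{\eps,r}\}$, then $\ell(\eta_\eps,\sigma)=\ell(\theta,\sigma)$, and $M_x(\eta_\eps,\sigma)=M_x(\theta,\sigma)$ for all $x$.
\item For $1\le j\le r$ and $x\in J_j$,
\begin{align*}
\ell(\eta_\eps,\sigma_{\eps,j})&=\ell(\theta,\sigma_{\eps,j})+n|P|+dj,\\
M_x(\eta_\eps,\sigma_{\eps,j})&=M_x(\theta_\eps,\sigma_{\eps,j})+d\,\iota_{\eps,j}(c^\eps_{j,x}).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kappa}(b), we may replace $\kappa_{H_\eps}$ by $\kappa_H$ throughout. In~(a), we have $\pi_\eps(\kappa_H(\sigma,p_x))=0$ for every colour $x$. The assertion follows because $\eta_\eps-\theta$ factors through $\pi_\eps$.

For~(b), we have $\pi_\eps(\kappa_H(\sigma_{\eps,j},p_x))=\alpha_1-1$, where $\alpha_1$ is the average of the elements of order $p_x$ in $Q^{(j)}$. When $x=*$, we have $\xi_\eps(\alpha_1-1)=dj$ and $\reg_P(\alpha_1-1)=-|P|$. This gives the first formula.

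For the second, we must evaluate $\xi_\eps$ on the image under $\pi_\eps$ of $\kappa_H(\sigma_{\eps,j},p_x)\kappa_H(\gamma,3)\kappa_H(\delta,5)$. This image is zero unless $\gamma=\iota_{\eps,i}(s)$ and $\delta=\iota_{\eps,i'}(t)$ for some $i,i',s,t$. In that case it is $(\alpha_1-1)(\alpha_2-1)(\alpha_3-1)$, where $\alpha_2$ is the average of the elements of order $3$ in $T^{(i)}_s$, and $\alpha_3$ is the average of those of order $5$ in $T^{(i')}_t$. The first term in each bracket of~\eqref{eq:xi} does not depend on the coordinates in $T$, so it contributes zero. When the product is expanded into eight terms, the functions $\Psi$ vanish on all of them except $\alpha_1\alpha_2\alpha_3$. On that term they contribute $d\,c^\eps_{j,x}(s,t)$ if $i=i'=j$, and zero otherwise.
\end{proof}

\subsection{Recovering the matrices}

\begin{proposition}\label{prop:sound}
If there is a link, then the matrix system has a weak solution.
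\end{proposition}
\begin{proof}
Call two families of $\Omega\times\Omega$ matrices \emph{equivalent} if they are simultaneously conjugate by a permutation matrix.

We first use the group $\C_r$, which normalises $\Lambda_0$. By~\eqref{eq:frattini}, some element of $N_H(\Lambda)$ is mapped by $\pi_\eps$ to the generator of $\C_r$ that moves each coordinate to the next. Conjugation by this element permutes $\Omega$, preserves $\theta$ and $\theta_\eps$, and takes $\sigma_{\eps,j}$ to $\sigma_{\eps,j+1}$ and $\iota_{\eps,j}(s)$ to $\iota_{\eps,j+1}(s)$. Hence the number $\ell_\eps=\ell(\theta,\sigma_{\eps,j})$ is independent of $j$. Put $f^\eps_x=d^{-1}M_x(\theta_\eps,\sigma_{\eps,1})$. The same conjugation, with Lemma~\ref{lem:compute}(b), shows that for each $j$,
\begin{equation}\label{eq:equiv}
\bigl(d^{-1}M_x(\eta_\eps,\sigma_{\eps,j})\bigr)_{x\in J_j}\ \text{ is equivalent to }\ \bigl(f^\eps_x+\iota_{\eps,1}(c^\eps_{j,x})\bigr)_{x\in J_j}.
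\end{equation}

We next use $\varphi$. Define the \emph{profile} of $(\eta,\sigma)$ to be its label together with the equivalence class of the family $(M_x(\eta,\sigma))_{x\in\{a,b,*\}}$. Let $\cP(\eta)$ be the multiset of these profiles as $\sigma$ runs over $\Omega$. The isomorphism $\varphi$ takes $H_-$, $\Lambda$ and $\eta_-$ to $H_+$, $\Lambda$ and $\eta_+$, so $\cP(\eta_-)=\cP(\eta_+)$.

Let $\mathcal O_\eps$ and $\mathcal N_\eps$ be the multisets of profiles of $(\theta,\sigma_{\eps,j})$ and of $(\eta_\eps,\sigma_{\eps,j})$, respectively, for $1\le j\le r$. By Lemma~\ref{lem:compute}(a), $\cP(\eta_\eps)$ is obtained from $\cP(\theta)$ by replacing $\mathcal O_\eps$ with $\mathcal N_\eps$. It follows that, as multisets,
\[
\mathcal N_-+\mathcal O_+=\mathcal N_++\mathcal O_-.
\]
The $r$ members of $\mathcal O_\eps$ all have label $\ell_\eps$, while those of $\mathcal N_\eps$ have the distinct labels $\ell_\eps+n|P|+dj$, all greater than $\ell_\eps$. Since $r>1$, the unique repeated label on the left is $\ell_+$, and on the right it is $\ell_-$. Thus $\ell_-=\ell_+$. The label $\ell_-+n|P|+dj$ now occurs exactly once on each side, so $(\eta_-,\sigma_{-,j})$ and $(\eta_+,\sigma_{+,j})$ have the same profile. By~\eqref{eq:equiv}, the two families
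\[
\bigl(f^\eps_x+\iota_{\eps,1}(c^\eps_{j,x})\bigr)_{x\in J_j}\qquad(\eps\in\{-,+\})
\]
are equivalent.

Fix $j$. Let $w^-$ be a product of matrices $f^-_x+\iota_{-,1}(c_{j,x})$ with $x\in I_j$ and their transposes, and let $w^+$ be the corresponding product formed from the matrices $f^+_x+\iota_{+,1}(c_{j,x})$. The equivalence just proved, applied to the $j$th constraint and then to its companion, gives
\[
\langle f^-_*+\iota_{-,1}(m_{j,-}),w^-\rangle=\langle f^+_*+\iota_{+,1}(m_{j,+}),w^+\rangle=\langle f^-_*+\iota_{-,1}(m_{j,+}),w^-\rangle.
\]
Therefore $\langle\iota_{-,1}(m_{j,-}),w^-\rangle=\langle\iota_{-,1}(m_{j,+}),w^-\rangle$. When $\Sigma$ is identified with a subset of $\Omega$ by $\iota_{-,1}$, this says that $(f^-_a,f^-_b)$ is a weak solution.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}

Given $\Phi$, construct an arithmetic system by Lemma~\ref{lem:arith}, and from it a matrix system by Proposition~\ref{prop:matrix}. Define $P$, $S$, $q$ and $\xi_\eps$ as in Section~\ref{sec:construction}, and then $L$ and $A_\eps$ as in Section~\ref{sec:char}. Each step is effective. The group $P$ is an extension of a metabelian group by a cyclic group, so $L$ has derived length at most $4$. By construction, no prime greater than $19$ divides $|L|$.

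If (a) holds, then the matrix system has a strong solution, and (b) follows from Propositions~\ref{prop:complete} and~\ref{prop:link}(b). By Theorem~\ref{theo:witness}, (b) implies~(c). If (c) holds, then there is a link by Proposition~\ref{prop:link}(a), and hence a weak solution by Proposition~\ref{prop:sound}. Proposition~\ref{prop:matrix} and Lemma~\ref{lem:arith} now give~(a). This proves Theorem~\ref{theo:main}, and with it Corollary~\ref{cor:undec}.

Suppose that Corollary~\ref{cor:bound} fails for a computable function $f$. By Theorem~\ref{theo:witness}, every compatible pair of transitive groups of degree $n$ then has a witness of order at most $f(n)!$. Examining all groups up to this order would decide compatibility, contrary to Corollary~\ref{cor:undec}.

\section{Proof of Theorem~\ref{theo:regular}}\label{sec:regular}

In this section and the next, compatibility refers to regular actions. A witness is thus a group with epimorphisms onto $L_-$ and $L_+$ whose kernels are isomorphic. Theorem~\ref{theo:regular} follows from the next result by induction on the length of the series. The group $\widehat G$ in the proof is an induced extension in the sense of Gross and Kov\'acs~\cite{GK}.

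\begin{proposition}
Let $M_\eps$ be a normal subgroup of $L_\eps$. If $M_-\cong M_+$, and $L_-/M_-$ and $L_+/M_+$ are compatible, then $L_-$ and $L_+$ are compatible.
\end{proposition}
\begin{proof}
Let $\rho_\eps\colon H\to L_\eps/M_\eps$ be epimorphisms with isomorphic kernels $H_\eps$. Embed $H$ in $G=\Sym(H)$ by its regular action. Being isomorphic and semiregular, $H_-$ and $H_+$ are conjugate in $G$. Let
\[
E=\{(h,l_-,l_+)\in H\times L_-\times L_+ : \rho_\eps(h)=l_\eps M_\eps\text{ for both $\eps$}\}.
\]
The projections from $E$ to $H$, $L_-$ and $L_+$ are surjective, and the first has kernel $M_-\times M_+$.

Let $k=|G:H|$. A transversal of $H$ in $G$ whose first element is $1$ gives an embedding $G\le H\wr\Sym(k)$. Under it, $H$ is the stabiliser in $G$ of the first coordinate, and the first coordinate of each $h\in H$ is $h$ itself. Let $\widehat G$, $\widehat H$ and $\widehat H_\eps$ be the preimages of $G$, $H$ and $H_\eps$ in $E\wr\Sym(k)$. Then $\widehat H_-$ and $\widehat H_+$ are conjugate in $\widehat G$.

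Taking the first coordinate is an epimorphism $\widehat H\to E$. Following it by the projection to $L_\eps$ gives an epimorphism $\tau_\eps\colon\widehat H\to L_\eps$ with $\tau_\eps^{-1}(M_\eps)=\widehat H_\eps$. The copy of $M_\eps$ in the first coordinate is normal in $\widehat H$, and $\tau_\eps$ maps it isomorphically onto $M_\eps$. Hence
\[
M_-\times\ker\tau_-\cong\widehat H_-\cong\widehat H_+\cong M_+\times\ker\tau_+.
\]
By the Krull--Remak--Schmidt theorem, isomorphic direct factors of finite groups can be cancelled. Thus $\ker\tau_-\cong\ker\tau_+$, and $\widehat H$ is a witness.
\end{proof}

\section{An example for Theorem~\ref{theo:regular}}

The converse of Theorem~\ref{theo:regular} is false, so the hypothesis on composition factors in Corollary~\ref{cor:regular} cannot be dropped.

\begin{example}
Let $V$ be the additive group of $\F_8$, and let $K=V\wr\C_2$. Let $\C_7$ act on $K$ by scalar multiplication on $V\times V$, centralising $\C_2$. Adding the two coordinates of $V\times V$ gives an epimorphism $K\rtimes\C_7\to\AGL(1,8)$. Its kernel is generated by $\C_2$ and the diagonal of $V\times V$, and is isomorphic to $\C_2^4$. On the other hand, a subgroup $V_0$ of index $2$ in $V$ gives an epimorphism $K\to\C_2\wr\C_2$ with kernel $V_0\times V_0\cong\C_2^4$.

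The group $(K\rtimes\C_7)\times K$ therefore maps onto both $\AGL(1,8)$ and $\C_7\times(\C_2\wr\C_2)$, with both kernels isomorphic to $K\times\C_2^4$. So these two groups of order $56$ are compatible. They do not have compatible normal series: they are not isomorphic, the only proper nontrivial normal subgroup of the first is $\C_2^3$, and the second has no such subgroup.
\end{example}

The permutation groups constructed for Theorem~\ref{theo:main} are neither regular nor quasiprimitive. We do not know whether compatibility is decidable in either of these two classes.

\end{document}
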